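\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{dfn}{\par\bigskip\noindent{\bf Definition} }{\par\bigskip}
\newenvironment{rem}{\par\bigskip\noindent{\bf Remark} }{\par\bigskip}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:} }{\hfill$\square$\par\bigskip}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sthree}{\mathbb S^3}
\newcommand{\stwo}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Sawollek's Theorem \\[1ex]
on Alternating 4-Regular Graphs} \\[3ex]
\large Claude. Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\begin{abstract}
Sawollek extended Tait's flyping conjecture to 4-regular graphs in
$\sthree$ by showing that ambient isotopic reduced, alternating, prime
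graph diagrams are rigid vertex isotopic. A short proof of this theorem
is given. The $Q$-polynomials of the links obtained by substituting
rational tangles for a vertex form a function on the Farey tessellation,
and the rigid structure of the vertex can be read off from the smallest
degrees of this function. A linear dependence reduces the case of many
vertices to that of one.
\end{abstract}

\section*{Introduction}

Tait's flyping conjecture says that flypes suffice to pass between any
two reduced, alternating, prime diagrams of a link. Menasco and
Thistlethwaite \cite{mt} proved it, and their proof covers 4-regular
graphs with rigid vertices as well. A geometric proof for links has since
been found by Kindred \cite{kin}, and tangles with fixed boundary are
treated by McKay and Meier \cite{mm}.

If the vertices are not rigid, then the edges can be twisted around them,
and the rigid theory does not apply directly. Sawollek \cite{saw} showed
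that for reduced, alternating, prime diagrams this freedom produces no
new equivalences, and he deduced the flyping conjecture for such
diagrams. His proof has two parts. The first shows that the twisting at
each vertex is trivial. It computes the degree of the Kauffman polynomial
after rational tangles have been substituted for all vertices at once,
using degree formulas from \cite{four}, the minimal crossing number
theorem of \cite{alt}, and two auxiliary classes of diagrams. The second
part is an induction on the number of vertices, in which the theorem of
Menasco and Thistlethwaite is applied and a vertex is followed through a
sequence of flypes.

The aim of this note is a simpler proof of the same theorem. Apart from
standard topology, it uses only Kidwell's two theorems \cite{kid} on the
degree of the one-variable polynomial $Q$ of a link. The idea of
substituting rational tangles and detecting a bridge of length three by a
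polynomial degree is Sawollek's, and the climbing argument is adapted
from Conway's topograph of a quadratic form \cite{sens}. The main new
step is Lemma \ref{exchange}. It provides a linear combination of the two
smoothings of a vertex which is also a combination of the two smoothings
of the twisted vertex. Substituting such combinations disposes of all
vertices but one, so only a single bridge ever has to be considered. The
second part of the original proof is replaced by a description of the
twisting by matrices.

Section \ref{diagrams} recalls the two equivalence relations, and section
\ref{tangles} introduces rational tangles and the matrices just
mentioned. In section \ref{properties} the class of diagrams is defined
and the bridge is located. The theorem and its consequence for flypes are
stated in section \ref{mainsec}, and the proof follows in section
\ref{mainproof}.

\section{Diagrams of Spatial Graphs}
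\label{diagrams}

All spaces and maps are piecewise linear. A {\em graph diagram\/} is a
diagram $D$ on $\stwo\subset\sthree$ of a finite 4-regular graph. Loops,
multiple edges, and closed components without vertices are allowed. The
diagram determines a graph $G\subset\sthree$ which lies in $\stwo$ except
near the crossings. A small disk in $\stwo$ around a vertex is called its
{\em vertex disk}.

Besides the classical Reidemeister moves I--III, there are three moves at
a vertex, numbered as in \cite{saw}. Move IV slides an arc over or under
the vertex, move V twists two neighbouring edges, and move VI turns the
vertex over. Two diagrams are {\em ambient isotopic\/} if they are
related by moves I--V, and {\em rigid vertex isotopic\/} if they are
related by moves I--IV and VI. In both cases orientation preserving
homeomorphisms of $\stwo$ are allowed too. These relations have the
following well-known meaning in space, see \cite{kauf}, \cite{yama},
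\cite{yet}.

\begin{thm}
\label{reid}
Let $D$ and $D'$ be diagrams of $G$ and $G'$. They are ambient isotopic
if and only if $h(G)=G'$ for some orientation preserving homeomorphism
$h$ of $\sthree$. They are rigid vertex isotopic if and only if, in
addition, $h$ can be chosen to map vertex disks onto vertex disks.
\end{thm}

\section{Tangles, and Transformation Matrices}
\label{tangles}

Let $\Sigma$ be the sphere obtained from $\mathbb R^2$ by identifying $u$
with $\pm u+2m$ for all $m\in\Z^2$. The image of $\Z^2$ is a set $P$ of
four points. The image of the horizontal and vertical lines through
points of $\Z^2$ is a circle $E$ containing $P$. Every map
$u\mapsto Au+b$ with $A\in SL_2(\Z)$ and $b\in\Z^2$ induces a
homeomorphism of $(\Sigma,P)$, called {\em affine}. Every orientation
preserving homeomorphism of $(\Sigma,P)$ is isotopic, relative to $P$, to
an affine one \cite[Section 2.2.5]{fm}.

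Let the ball $B$ be the cone over $\Sigma$. For a {\em slope\/}
$r\in\mathbb Q\cup\{\infty\}$, the lines of slope $r$ through points of
$\Z^2$ project to two disjoint arcs in $\Sigma$ with end points in $P$.
Pushing their interiors into $B$ gives Conway's {\em rational tangle\/}
$r$, see \cite{con}. Write $Ar$ for the slope of the image under $A$ of a
line of slope $r$. Then the cone over an affine map with linear part $A$
takes the tangle $r$ to the tangle $Ar$.

Now let $D$ have $k$ vertices. Choose small balls $B_1,\ldots,B_k$ around
them. Identify each $B_j$ with $B$, preserving orientation, so that
$G\cap B_j$ is the cone over $P$ and the vertex disk is the cone over
$E$. Replacing each $G\cap B_j$ by a rational tangle $r_j$ yields a link
$D_{r_1,\ldots,r_k}$. The tangles $0$ and $\infty$ are the two {\em
smoothings\/} of the vertex, and $1$ and $-1$ are the two crossings. If
only these four tangles occur, then $D_{r_1,\ldots,r_k}$ also denotes the
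obvious link diagram.

\begin{lemma}
\label{matrices}
Let $D$ and $D'$ be ambient isotopic graph diagrams with $k$ vertices.
For a suitable numbering of the vertices of $D'$, there are
$A_1,\ldots,A_k\in SL_2(\Z)$ such that:
\begin{enumerate}
\item The links $D_{r_1,\ldots,r_k}$ and $D'_{A_1r_1,\ldots,A_kr_k}$ are
ambient isotopic for all slopes $r_1,\ldots,r_k$.
\item If every $A_j$ preserves the set $\{0,\infty\}$, then $D$ and $D'$
are rigid vertex isotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h$ as in Theorem \ref{reid}. By uniqueness of regular
neighbourhoods, it may be assumed that $h(B_j)=B'_j$ for all $j$. Isotope
$h|\partial B_j$, relative to $P$, to an affine map, and let $A_j$ be its
linear part. Extend the isotopy over an outer collar of $\partial B_j$ in
which $G$ is a product, and redefine $h$ on $B_j$ as the cone over the
affine map. The new homeomorphism still maps $G$ onto $G'$, and it takes
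the tangle $r_j$ in $B_j$ to the tangle $A_jr_j$ in $B'_j$. This proves
(a).

If $A_j$ preserves $\{0,\infty\}$, then the affine map preserves $E$, so
its cone maps vertex disk onto vertex disk. Thus (b) follows from Theorem
\ref{reid}.
\end{proof}

\section{Properties of Alternating Diagrams}
\label{properties}

A link diagram is {\em alternating\/} if each edge between crossings is
an overpass at one end and an underpass at the other. It is {\em
reduced\/} if deleting a single crossing point never increases its number
of connected components. It is {\em prime\/} if it is connected and is
not a connected sum of two diagrams which both have crossings. A {\em
bridge\/} is a maximal piece of a strand without undercrossings, and its
{\em length\/} is the number of its overcrossings. The following
definition is that of \cite{saw}.

\begin{dfn}
A graph diagram is {\em reduced}, {\em alternating}, or {\em prime\/} if
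every link diagram obtained by smoothing all its vertices has the
respective property.
\end{dfn}

\begin{lemma}
\label{bridge}
Let $D$ be a reduced, alternating, prime graph diagram with $k\geq1$
vertices. Then there is a $\delta\in\{1,-1\}$ such that, for every
$\eps\in\{0,\infty\}^{k-1}$, the link diagram $D_{\delta,\eps}$ has a
bridge of length at least three. In particular, $D$ has crossings.
\end{lemma}

\begin{proof}
Colour the regions of $D$ like a checkerboard. The colouring persists
when vertices are replaced by smoothings or crossings. It divides
crossings into two types, according to the colour swept out when the
overpass is turned counterclockwise. The crossings at the ends of an edge
have the same type exactly if the edge is an overpass at one end and an
underpass at the other. Since $D_{0,\ldots,0}$ is connected and
alternating, all crossings of $D$ have the same type. Choose $\delta$ so
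that the crossing $v$ which replaces the first vertex has the other type.
This choice does not involve $\eps$.

In $D_{\delta,\eps}$, follow the overpass of $v$ in both directions to
the next crossings $c_1$ and $c_2$. Neither of them is $v$. Otherwise
there would be an edge joining two ends of $v$, neighbouring ones by the
Jordan curve theorem, and one of $D_{0,\eps}$, $D_{\infty,\eps}$ would be
disconnected. So $c_1$ and $c_2$ differ from $v$ in type, and the strand
passes over at both.

If $c_1=c_2$, then the two edges just followed form a simple closed curve
which the rest of the diagram meets only at $v$ and $c_1$. Smoothing $v$
attaches one of these edges to the inside of the curve and the other to
the outside. Deleting $c_1$ then disconnects $D_{0,\eps}$, although this
diagram is reduced. Hence $c_1,v,c_2$ are three different overcrossings
of one bridge.
\end{proof}

\section{The Flyping Conjecture}
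\label{mainsec}

The result to be proved is \cite[Theorem 4]{saw}.

\begin{thm}
\label{main}
Two reduced, alternating, prime graph diagrams are ambient isotopic if
and only if they are rigid vertex isotopic.
\end{thm}

A {\em flype\/} turns over a part of a diagram with four ends, which may
contain vertices, and thereby moves an adjacent crossing to the opposite
side of that part. The theorem of Menasco and Thistlethwaite \cite{mt},
in the form quoted in \cite[Section 4]{saw}, says that rigid vertex
isotopic graph diagrams which are reduced, alternating, and prime are
related by flypes and orientation preserving homeomorphisms of $\stwo$.
It is not used in the proof of Theorem \ref{main}. Combining the two
theorems gives \cite[Corollary 5]{saw}.

\begin{cor}
Ambient isotopic graph diagrams which are reduced, alternating, and prime
are related by finitely many flypes and orientation preserving
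homeomorphisms of $\stwo$.
\end{cor}

\begin{rem}
Primality cannot be omitted from Theorem \ref{main}, as an example in
\cite[Section 4]{saw} shows.
\end{rem}

\section{Proof of Theorem \ref{main}}
\label{mainproof}

By Lemma \ref{matrices}, the task is to recognize the pair of slopes
$\{0,\infty\}$ at a vertex from the links $D_{r_1,\ldots,r_k}$. This will
be done by degrees of polynomials. Let $R=\Z[z^{\pm1}]$. The {\em
degree\/} of an element of $R$ is its highest exponent, with
$\deg0=-\infty$.

\begin{dfn}
The {\em $Q$-polynomial\/} of Brandt, Lickorish, Millett \cite{blm} and
Ho \cite{ho} is the ambient isotopy invariant $Q(L)\in R$ of unoriented
links which has the value $1$ on the unknot and satisfies
\[ Q(L_1)+Q(L_{-1})=z\,\bigl(Q(L_0)+Q(L_\infty)\bigr) \]
whenever the four links agree outside a ball and meet the ball in the
indicated tangles.
\end{dfn}

The next statement is \cite[Theorems 1, 2]{kid}.

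\begin{thm}[Kidwell]
\label{kidwell}
Let $L$ be a connected link diagram with $n\geq1$ crossings.
\begin{enumerate}
\item If $L$ has a bridge of length $b$, then $\deg Q(L)\leq n-b$.
\item If $L$ is alternating and prime, then the coefficient of $z^{n-1}$
in $Q(L)$ is positive. Hence, by {\rm (a)}, $\deg Q(L)=n-1$.
\end{enumerate}
\end{thm}

The slopes are the vertices of the {\em Farey tessellation}, in which
reduced fractions $a/b$ and $c/d$ span an edge if $|ad-bc|=1$. Each edge
$pq$ lies on two triangles, whose third vertices will be called the {\em
apexes\/} of $pq$. The apexes of $0\infty$ are $1$ and $-1$. The group
$SL_2(\Z)$ preserves the tessellation and is transitive on its edges. The
triangles form a tree under adjacency, and every step away from a fixed
triangle brings in one new slope.

\begin{dfn}
A {\em topograph\/} is a function $f:\mathbb Q\cup\{\infty\}\to R$ such
that
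\begin{equation}
\label{rule}
f(r)+f(s)=z\,\bigl(f(p)+f(q)\bigr)
\end{equation}
for every edge $pq$ with apexes $r$ and $s$. The edge $pq$ is a {\em
well\/} of $f$ if $f(p)$ and $f(q)$ are non-zero, have the same degree
$d$ and leading coefficients of the same sign, and $\deg f(r)<d$ for one
apex $r$.
\end{dfn}

The names are borrowed from \cite{sens}, where (\ref{rule}) appears with
$z=2$. Linear combinations of topographs are topographs. Because of the
tree structure, the values on one triangle can be prescribed freely, and
every other value is a fixed $R$-linear form in these three. (This
reflects the fact that the Kauffman skein module of tangles with four
ends has rank three; compare \cite{ks}, where the degrees of rational
tangles in that module are computed.)

For any graph diagram $D$, the function $Q(D_{r_1,\ldots,r_k})$ is a
topograph in each variable $r_j$. Indeed, change the identification of
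$B_j$ with $B$ by the cone over an affine map which takes the edge
$0\infty$ to $pq$. Then (\ref{rule}) becomes the defining relation of
$Q$.

Three lemmas on topographs are needed. The first is a version of Conway's
climbing lemma.

\begin{lemma}
\label{climb}
Let $f$ be a topograph and $pqs$ a triangle with
\[ \deg f(s)>\max\{\deg f(p),\deg f(q)\}. \]
Then, on the side of $pq$ which contains $s$, the function $\deg f$ is at
least $\deg f(s)$ at every slope other than $p$ and $q$, and it takes
different values at the two ends of every edge other than $pq$.
\end{lemma}

\begin{proof}
Let $t\neq q$ be the second apex of $ps$. Then
$f(t)=z(f(p)+f(s))-f(q)$ has degree $\deg f(s)+1$. So the hypothesis
holds again for the triangle $pst$, and likewise across $qs$. By
induction along the tree, $\deg f$ is larger at each new slope than at
the two older slopes of its triangle, and is at least $\deg f(s)$ there.
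Every edge in question joins a new slope to one of these two older ones.
\end{proof}

\begin{lemma}
\label{well}
A topograph has at most one well.
\end{lemma}

\begin{proof}
Let $pq$ be a well of $f$, with $r$ and $d$ as in the definition. The sum
of any two of $f(p),f(q),f(r)$ has degree $d$. By (\ref{rule}), $f$ has
degree $d+1$ at the three slopes which lie across the sides of the
triangle $pqr$. By Lemma \ref{climb}, it has degree greater than $d$ at
all slopes except $p,q,r$. So $p$ and $q$ are precisely the slopes at
which $\deg f$ takes its second smallest value.
\end{proof}

\begin{lemma}
\label{exchange}
For any two edges $pq$ and $p'q'$ there are $x,y,x',y'\in R$ with
$\deg x\neq\deg y$ and $\deg x'\neq\deg y'$ such that every topograph $f$
satisfies
\begin{equation}
\label{relation}
x\,f(p)+y\,f(q)=x'f(p')+y'f(q').
\end{equation}
\end{lemma}

\begin{proof}
If the edges coincide, take the relation $f(p)=f(p)$. Suppose that they
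are different. Four linear forms in three variables over the integral
domain $R$ are linearly dependent, so (\ref{relation}) holds with
coefficients which are not all zero.

Let $g$ be the topograph which vanishes at $p'$ and $q'$ and has the
values $1$ and $-1$ at the apexes of $p'q'$. Lemma \ref{climb} applies on
both sides of $p'q'$ and gives $\deg g(p)\neq\deg g(q)$. Also
$x\,g(p)+y\,g(q)=0$ by (\ref{relation}). If $\deg x=\deg y$, this forces
$x=y=0$. Then $x'=y'=0$ as well, because $f(p')$ and $f(q')$ can be
prescribed freely. This contradiction shows that $\deg x\neq\deg y$. By
symmetry, $\deg x'\neq\deg y'$.
\end{proof}

For example, the relation for the edges $\{0,\infty\}$ and $\{1,2\}$ is
$f(0)-zf(\infty)=zf(1)-f(2)$.

\begin{lemma}
\label{diagramwell}
Let $D$ be a reduced, alternating, prime graph diagram with $k\geq1$
vertices. Let $c_\eps\in R$, for $\eps\in\{0,\infty\}^{k-1}$, be
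coefficients one of which is non-zero and has larger degree than all the
others. Then $0\infty$ is a well of the topograph
\[ f(r)=\sum_\eps c_\eps\,Q(D_{r,\eps}). \]
\end{lemma}

\begin{proof}
Let $c$ be the coefficient of largest degree, let $n$ be the number of
crossings of $D$, and take $\delta$ from Lemma \ref{bridge}. That lemma
also gives $n\geq1$. By Theorem \ref{kidwell}(b), all $Q(D_{0,\eps})$ and
$Q(D_{\infty,\eps})$ have degree $n-1$ and positive leading coefficient.
Hence $f(0)$ and $f(\infty)$ have degree $d=\deg c+n-1$, and their
leading coefficients have the same sign as that of $c$.

Each $D_{\delta,\eps}$ is connected, has $n+1$ crossings, and has a
bridge of length at least three. So $\deg Q(D_{\delta,\eps})\leq n-2$ by
Theorem \ref{kidwell}(a), and $\deg f(\delta)<d$.
\end{proof}

Theorem \ref{main} can now be proved. Rigid vertex isotopic diagrams are
ambient isotopic by Theorem \ref{reid}. Conversely, let $D$ and $D'$ be
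ambient isotopic and reduced, alternating, prime. If there are no
vertices, there is nothing to show. Otherwise take $A_1,\ldots,A_k$ from
Lemma \ref{matrices}. By part (b) of that lemma, and since the numbering
of the vertices is arbitrary, it suffices to show that $A_1$ preserves
$\{0,\infty\}$.

For each $j\geq2$, apply Lemma \ref{exchange} to the edge $0\infty$ and
its image under $A_j^{-1}$. This gives coefficients such that
\begin{equation}
\label{vertexj}
\sum_{e\in\{0,\infty\}}x_j(e)\,g(e)
=\sum_{e\in\{0,\infty\}}x'_j(e)\,g(A_j^{-1}e)
\end{equation}
for every topograph $g$, where $\deg x_j(0)\neq\deg x_j(\infty)$ and
$\deg x'_j(0)\neq\deg x'_j(\infty)$. For
$\eps=(\eps_2,\ldots,\eps_k)\in\{0,\infty\}^{k-1}$ put
\[ c_\eps=\prod_{j=2}^k x_j(\eps_j),\qquad
c'_\eps=\prod_{j=2}^k x'_j(\eps_j), \]
where empty products equal $1$. In each of the two families, choosing the
factor of larger degree for every $j$ gives the unique member of largest
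degree, and this member is non-zero. By Lemma \ref{diagramwell},
$0\infty$ is a well of both topographs
\[ f(r)=\sum_\eps c_\eps\,Q(D_{r,\eps}),\qquad
f'(r)=\sum_\eps c'_\eps\,Q(D'_{r,\eps}). \]
Applying (\ref{vertexj}) in the variables $2,\ldots,k$ in turn, and then
Lemma \ref{matrices}(a), gives
\[ f(r)=\sum_\eps c'_\eps\,
Q\bigl(D_{r,\,A_2^{-1}\eps_2,\ldots,A_k^{-1}\eps_k}\bigr)
=\sum_\eps c'_\eps\,Q(D'_{A_1r,\,\eps})=f'(A_1r). \]
Thus the image of $0\infty$ under $A_1^{-1}$ is a well of $f$, too. By
Lemma \ref{well} it equals $0\infty$. So $A_1$ preserves $\{0,\infty\}$,
and Theorem \ref{main} is proved. \hfill$\square$

\end{document}
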